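\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Minkowski measurability in arbitrary dimension]{Minkowski measurability and complex dimensions for a class of self-similar sets in arbitrary dimension}
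\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus conjectured that a self-similar set of non-integer dimension is Minkowski measurable exactly when it is nonlattice. We prove this equivalence in every ambient dimension $d$ for strongly separated sets that satisfy two conditions at the boundary of their convex hull. The maps that reach this boundary must have orthogonal parts in a finite group, and the set must meet this boundary in dimension less than $2/(3\lceil d/2\rceil)$. This covers all strongly separated sets with finite rotation group and dimension less than $1/d$, as well as sets of dimension arbitrarily close to $d$. Every set in the class has infinitely many nonreal complex dimensions. The conjecture is not decided here outside this class.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The volume of the $\e$-neighbourhood of a separated self-similar set $K\subset\R^d$ of dimension $D$ is comparable to $\e^{d-D}$. Whether the ratio of the two converges, that is, whether $K$ is Minkowski measurable, is a finer question. The ratio oscillates for the middle third Cantor set, but converges for a Cantor set built with the contraction ratios $1/2$ and $1/3$. In the first case the logarithms of the ratios generate a discrete group, and one speaks of a lattice set. Lapidus \cite{Lap} conjectured that this arithmetic property alone decides the question. In the form now usually considered \cite{KPW,FL2}, the conjecture says that a self-similar set of non-integer dimension satisfying the open set condition is Minkowski measurable if and only if it is nonlattice.

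One reason for interest in the question comes from spectral theory. For fractal strings, Minkowski measurability of the boundary gives a non-oscillating second term in Weyl's law \cite{LP}. Another comes from the theory of complex dimensions \cite{LvF,LRZ}, which describes oscillations of the parallel volume through the nonreal poles of a zeta function.

On the line the conjecture is a theorem. It follows from work of Lapidus and Pomerance \cite{LP}, Falconer \cite{Fal}, and Lapidus and van Frankenhuijsen \cite{LvF}, completed by Kombrink and Winter \cite{KW}. Gatzouras \cite{Gat} proved that nonlattice sets are Minkowski measurable in every dimension. For lattice sets with $d\ge2$, the published results known to us are of two kinds. The first assumes that the parallel volume inside a generator is polynomial \cite{DKORU,LPW} or piecewise polynomial \cite{KPW}. The second treats explicit planar families: Freiberg and Lippold deal with Cantor dusts \cite{FL1} and regular $n$-flake dusts \cite{FL2}, under conditions on the contraction ratio.

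In this paper we prove the conjecture for a class of sets in $\R^d$, with $d$ arbitrary, whose parallel volumes need not be computable. We make no genericity assumption. Apart from separation, the hypotheses concern only the part of the set that lies on the boundary of its convex hull.

\begin{setting}\label{set}
Let $\Phi=\{\phi_1,\dots,\phi_N\}$, $N\ge2$, consist of similarities of $\R^d$ with ratios $r_i\in(0,1)$ and orthogonal parts $O_i$, and let $K$ be its attractor. We assume the \emph{strong separation condition} (SSC): the sets $\phi_iK$ are pairwise disjoint. Let
\[
K^\partial:=K\cap\partial(\conv K),
\]
where the boundary is taken in $\R^d$. Call an index $i$ \emph{outer} if $\phi_iK$ meets $K^\partial$. With $k:=\lceil d/2\rceil$, we assume the following.
\begin{enumerate}
\item[\textup{(R)}] The matrices $O_i$ with $i$ outer generate a finite group $G$.
\item[\textup{(T)}] The upper Minkowski dimension of $K^\partial$ is less than $2/(3k)$.
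\end{enumerate}
\end{setting}

We write $\lambda^d$ for Lebesgue measure and $V(\e):=\lambda^d(\{x\mid\dist(x,K)\le\e\})$. The Minkowski dimension $D$ of $K$ is the real solution of $\sum_ir_i^D=1$.

\begin{definition}[Minkowski measurability, lattice]
The set $K$ is \emph{Minkowski measurable} if $\e^{D-d}V(\e)$ has a positive and finite limit as $\e\searrow0$. The system $\Phi$ is \emph{lattice} if all $r_i$ are integer powers of one number $r\in(0,1)$. The smallest such $r$ is its \emph{base}. Otherwise $\Phi$ is \emph{nonlattice}.
\end{definition}

\begin{definition}[Complex dimensions \cite{LRZ}]
The \emph{tube zeta function} of $K$ is
\[
\zeta(s):=\int_0^1\e^{s-d-1}V(\e)\dd\e\qquad(\operatorname{Re}s>d).
\]
Under the SSC it extends meromorphically to $\mathbb C$, as we recall in Section \ref{sec:proofs}. Its poles are the \emph{complex dimensions} of $K$.
\end{definition}

\begin{theorem}[Lattice sets]\label{thm:lattice}
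In Setting \ref{set}, if $\Phi$ is lattice, then $K$ is not Minkowski measurable.
\end{theorem}

\begin{theorem}[Complex dimensions]\label{thm:poles}
In Setting \ref{set} the following hold.
\begin{enumerate}
\item The set $K$ has infinitely many nonreal complex dimensions, whether $\Phi$ is lattice or not.
\item If $\Phi$ is lattice with base $r$, then $D+2\pi\mathrm i n/\lvert\ln r\rvert$ is a complex dimension for infinitely many integers $n$.
\end{enumerate}
\end{theorem}

Integer values of $D$ need not be excluded. Both theorems come from the next statement, which says that the singularities of $V$ cannot be removed by superposing rescaled copies.

\begin{theorem}[Persistence of singularities]\label{thm:rough}
In Setting \ref{set}, let $c_1,\dots,c_J$ and $\mu_1,\dots,\mu_J$ be positive numbers and put $\ell:=\lfloor(d+3)/2\rfloor$. Then $\e\mapsto\sum_jc_jV(\mu_j\e)$ is not of class $C^\ell$ on any interval $(0,\e_0)$.
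\end{theorem}

Deducing non-measurability from a failure of smoothness is the strategy of \cite{FL2}, where the closing of a planar hole is computed explicitly. We use instead the radius at which the neighbourhoods of two pieces first touch. In high dimension the singularity created there is weak, and many other changes in the shape of the parallel sets may occur at nearby radii, with contributions of both signs. The main task is to show that they cannot cancel it. For this we approximate $K$ by finite sets and express a derivative of the volume as a sum over the walls of the Voronoi diagram. Walls between distant points contribute with one sign and only beyond the radius of contact. All other walls contribute a function that is smoother by half a derivative.

To obtain the full dichotomy we combine Theorem \ref{thm:lattice} with the following result.

\begin{theorem}[Gatzouras \cite{Gat}]\label{thm:gat}
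The attractor of a nonlattice system of similarities of $\R^d$ satisfying the open set condition, in particular the SSC, is Minkowski measurable.
\end{theorem}

\begin{corollary}\label{cor:small}
In Setting \ref{set}, $K$ is Minkowski measurable if and only if $\Phi$ is nonlattice. In particular, this equivalence holds for every system satisfying the SSC whose orthogonal parts generate a finite group and whose attractor has dimension $D<1/d$.
\end{corollary}

For $d=1$ this is the classical theorem under the SSC. For homotheties the hypotheses can be read off from the fixed points.

\begin{corollary}\label{cor:hom}
Let $\phi_i(x)=x_i+r_i(x-x_i)$ satisfy the SSC, and suppose that $P:=\conv\{x_1,\dots,x_N\}$ has nonempty interior. If
\[
\sum_{i\colon x_i\in F}r_i^{2/(3k)}<1\qquad\text{for every facet $F$ of $P$},
\]
then $K$ is Minkowski measurable if and only if $\Phi$ is nonlattice.
\end{corollary}

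\begin{example}
The regular $n$-flake dust is generated by the homotheties of ratio $r$ at the vertices of a regular $n$-gon, where $r$ is below the value $R_n$ at which the pieces touch. Each edge carries two fixed points, so Corollary \ref{cor:hom} applies when $r<2^{-3/2}$. For $n\ge6$ the formula for $R_n$ in \cite{FL2} gives $R_n\le1/3$, so the whole range $r<R_n$ is covered.
\end{example}

\begin{example}
Let $d\ge2$ and let $S\subset\R^d$ be a simplex. Take the $d+1$ homotheties of a fixed ratio $\rho<d^{-3k/2}$ at its vertices. Add any finite family of similarities that map $S$ into its interior, such that all the images of $S$ are pairwise disjoint. Only the vertex maps are outer, and $K^\partial$ has dimension $\ln d/\lvert\ln\rho\rvert<2/(3k)$. So Setting \ref{set} applies, whatever the ratios and rotations of the added maps are. Adding a constant multiple of $\rho^{-nd}$ maps of ratio $\rho^n$, with $n$ large, gives lattice examples with $D$ arbitrarily close to $d$.
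\end{example}

\begin{remark}
These results fall short of deciding the full conjecture. Nothing is proved here for pieces that touch, or when (R) or (T) fails. Condition (R) is used only through Lemma \ref{lem:outer}, where it excludes curved contact between $K$ and a ball. Condition (T) is used only to bound the size of Voronoi diagrams, and we do not claim that its constant is optimal.
\end{remark}

\section{Proofs}\label{sec:proofs}

Theorems \ref{thm:lattice} and \ref{thm:poles} follow quickly from Theorem \ref{thm:rough}, so most of this section is devoted to the latter. Lemmas \ref{lem:outer} to \ref{lem:net} describe how $K$ is seen from outside. Lemmas \ref{lem:poly} to \ref{lem:count} concern polyhedra. The two groups are combined in Lemma \ref{lem:main}. We begin with notation.

\paragraph{Words.}
For a finite word $\om=\om_1\cdots\om_n$ over $\{1,\dots,N\}$, let $\phi_\om$, $r_\om$ and $O_\om$ be the corresponding products, and put $K_\om:=\phi_\om K$. We write $\om|n$ for the first $n$ letters of a word, and $\pi(\om)$ for the point coded by an infinite word. Let $\Delta:=\diam K$ and $b:=\min_{i\ne j}\dist(K_i,K_j)>0$. Then
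\begin{equation}\label{eq:sep}
|\pi(\om)-\pi(\om')|\ge r_{\om|n}\,b\qquad\text{if $\om$ and $\om'$ first differ at position $n+1$.}
\end{equation}

\paragraph{Squared distances.}
For a nonempty compact set $X$ put
\[
f_X(x):=\dist(x,X)^2,\qquad U_X(u):=\lambda^d(\{f_X\le u\}).
\]
Thus $V(\e)=U_K(\e^2)$. The volume of the unit ball of $\R^m$ is denoted by $\alpha_m$, with $\alpha_0=1$.

\paragraph{Depths.}
For a unit vector $\nu$ let
\[
g_i(\nu):=\max_{y\in K}\ip\nu y-\max_{y\in K_i}\ip\nu y\ \ge0 .
\]
This function is continuous, and it has a zero only if $i$ is outer. Telescoping gives
\begin{equation}\label{eq:depth}
\max_{y\in K_{\om|n}}\ip\nu y-\ip\nu{\pi(\om)}=\sum_{j\ge n}r_{\om|j}\,g_{\om_{j+1}}(O_{\om|j}^{-1}\nu)\qquad(n\ge0).
\end{equation}

Statements close to the first two parts of the next lemma are known. See Strichartz and Wang \cite{SW} for polytopal convex hulls, and Pokorn\'y \cite{Pok} for contact with strictly convex sets. The proof of (i) is the stationary policy argument of dynamic programming.

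\begin{lemma}\label{lem:outer}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a finite set $E\subset K$ with $\conv E=\conv K$.
\item If $p$ is a nearest point of $K$ to $x\notin K$, then $\ip{x-p}{y-p}\le0$ for all $y\in K$ sufficiently close to $p$.
\item For each $\e>0$ there is $n_0$ such that, whenever $\dist(x,K)\ge\e$, all nearest points of $K$ to $x$ lie in $\bigcup_{|\om|=n_0}\phi_\om K^\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a unit vector $\nu$. For each $O\in G$ choose an index $\iota(O)$ with $g_{\iota(O)}(O^{-1}\nu)=0$. This index is outer. Define $\om$ recursively by $\om_{n+1}:=\iota(O_{\om|n})$, noting that $O_{\om|n}\in G$ for all $n$. By \eqref{eq:depth}, $\pi(\om)$ maximises $\ip\nu\cdot$ on $K$. This point depends only on the map $\iota$, and there are finitely many such maps. The resulting points form a set $E$ with the same support function as $K$.

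(ii) and (iii). Consider the finite family of functions $g_i\circ O^{-1}$, where $1\le i\le N$ and $O\in G$. If a subfamily has no common zero on the unit sphere, its maximum is bounded below there by a positive number. Hence there is $\gamma>0$ such that any subfamily whose members are all less than $\gamma$ at one unit vector has a common zero.

Let $p=\pi(\om)$ be a nearest point to $x$, with $|x-p|\ge\e$. Put $\nu:=(x-p)/|x-p|$ and $\nu_n:=O_{\om|n}^{-1}\nu$. For $y\in K$ the inequality $|x-y|\ge|x-p|$ gives $\ip\nu{y-p}\le|y-p|^2/(2\e)$. Applying this on $K_{\om|n}$ and using \eqref{eq:depth}, we obtain
\begin{equation}\label{eq:smallgap}
g_{\om_{n+1}}(\nu_n)\le r_{\om|n}\Delta^2/(2\e).
\end{equation}
Choose $n_0$, depending only on $\e$, such that the right side is less than $\gamma$ for $n\ge n_0$. For these $n$ the function $g_{\om_{n+1}}$ has a zero, so $\om_{n+1}$ is outer. Therefore $\nu_n=Q_n^{-1}\nu_{n_0}$ with $Q_n:=O_{\om_{n_0+1}}\cdots O_{\om_n}\in G$.

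The left side of \eqref{eq:smallgap} thus takes finitely many values. As it tends to zero, it vanishes for all large $n$. By \eqref{eq:depth}, $p$ maximises $\ip\nu\cdot$ on some $K_{\om|n}$, which by the SSC is a neighbourhood of $p$ in $K$. This proves (ii).

The functions $g_{\om_{n+1}}\circ Q_n^{-1}$, $n\ge n_0$, are all less than $\gamma$ at $\nu_{n_0}$, so they have a common zero $\nu^*$. By \eqref{eq:depth}, the point $\phi_{\om|n_0}^{-1}p$ maximises $\ip{\nu^*}\cdot$ on $K$. Hence it lies in $K^\partial$, which proves (iii).
\end{proof}

A pair of distinct points $p,q\in K$ is a \emph{neck} if the closed ball with diameter $[p,q]$ contains no other point of $K$.

\begin{lemma}\label{lem:neck}
There are necks with $|p-q|$ arbitrarily small.
\end{lemma}

\begin{proof}
Choose $i\ne j$, $p_0\in K_i$ and $q_0\in K_j$ with $|p_0-q_0|=b$. For a finite word $\om$ put $p:=\phi_\om p_0$ and $q:=\phi_\om q_0$. Any other point of the ball with diameter $[p,q]$ is at distance less than $r_\om b$ from both $p$ and $q$. If it belonged to $K$, then by \eqref{eq:sep} it would lie in both $K_{\om i}$ and $K_{\om j}$, which is impossible.
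\end{proof}

From now until the end of Lemma \ref{lem:main} we fix a number $u_0>0$. The next lemma says that almost antipodal pairs of almost nearest points cannot approach the level $u_0$ from below.

\begin{lemma}\label{lem:gap}
There is $\kappa\in(0,u_0/3)$ such that no points $x\in\R^d$ and $y,y'\in K$ satisfy
\[
|x-y|^2=|x-y'|^2<u_0,\qquad |x-y|^2\le f_K(x)+\kappa,\qquad \tfrac14|y-y'|^2>u_0-\kappa .
\]
\end{lemma}

\begin{proof}
Otherwise there are such points $x_n,y_n,y_n'$ for a sequence $\kappa_n\to0$, and we may assume that they converge to $x,p,q$. Then
\[
f_K(x)=|x-p|^2=|x-q|^2\le u_0\le\tfrac14|p-q|^2 .
\]
So $x$ is the midpoint of $[p,q]$ and $|p-q|=2\sqrt{u_0}$. Put $\nu:=(q-p)/|q-p|$. For large $n$, Lemma \ref{lem:outer}(ii) gives $\ip\nu{y_n-p}\le0\le\ip\nu{y_n'-q}$. Hence $|y_n-y_n'|\ge2\sqrt{u_0}$. This contradicts $|x_n-y_n|=|x_n-y_n'|<\sqrt{u_0}$.
\end{proof}

By (T) we can fix $\beta$ larger than the upper Minkowski dimension of $K^\partial$ with $k\beta<2/3$. If there is a neck with $|p-q|^2=4u_0$, we also fix one. The letter $c$ denotes positive constants that may depend on all fixed data, but not on the parameters $\delta$ and $\eta$ below.

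\begin{lemma}\label{lem:net}
For each $\delta\in(0,1)$ there is a set $Y_\delta\subset K$ with at most $c\delta^{-\beta}$ points, containing the fixed neck if there is one, such that for all $x\in\R^d$
\begin{align}
f_K(x)\ge\tfrac12u_0&\quad\Longrightarrow\quad0\le f_{Y_\delta}(x)-f_K(x)\le\Delta^2\delta^2,\label{eq:far}\\
f_K(x)<\tfrac12u_0&\quad\Longrightarrow\quad f_{Y_\delta}(x)<\tfrac23u_0.\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the set given by Lemma \ref{lem:outer}(iii) for $\e=\sqrt{u_0/2}$. It has the same upper Minkowski dimension as $K^\partial$. Let $\Sigma$ be the set of words $\om=\om_1\cdots\om_n$ with $r_\om\le\delta<r_{\om|(n-1)}$ and $K_\om\cap Z\ne\emptyset$. By \eqref{eq:sep} the sets $K_\om$, $\om\in\Sigma$, are at mutual distance at least $b\delta$. Thus $\#\Sigma\le c\delta^{-\beta}$.

Fix a finite set $Y^0\subset K$ which contains the fixed neck and has a point within $\sqrt{u_0}/10$ of every point of $K$. Put
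\[
Y_\delta:=Y^0\cup\bigcup_{\om\in\Sigma}\phi_\om E .
\]
Then \eqref{eq:near} holds because $(2^{-1/2}+1/10)^2<2/3$. If $f_K(x)\ge u_0/2$, a nearest point $p$ of $K$ to $x$ lies in some $K_\om$ with $\om\in\Sigma$. Since $p\in\conv\phi_\om E$, there is $y\in\phi_\om E$ with $\ip{x-p}{y-p}\ge0$. Consequently
\[
|x-y|^2\le|x-p|^2+|y-p|^2\le f_K(x)+\Delta^2\delta^2.\qedhere
\]
\end{proof}

\paragraph{Polyhedra.}
Let $F$ be a closed convex polyhedron of dimension $m\le d$, possibly unbounded, together with a \emph{centre} $z$ in its affine hull. Put
\[
W_F(v):=\lambda^m(\{x\in F\mid|x-z|^2\le v\})\qquad(v\in\R),
\]
where $\lambda^0$ is counting measure. Let $\ch(F)$ be the number of chains $F=F^0\supset F^1\supset\dots\supset F^j$, $j\ge0$, in which each member is a facet of the preceding one. If $F_1,F_2,\dots$ are the facets of $F$, then $\ch(F)=1+\sum_i\ch(F_i)$. The next proof uses the classical reduction of a Gaussian integral over a polyhedron to integrals over its facets, in the manner of Schl\"afli.

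\begin{lemma}\label{lem:poly}
There is a signed measure $\sigma_F$ on $[0,\infty)$ such that
\begin{equation}\label{eq:rep}
W_F(v)=\alpha_m\int_{[0,v]}(v-w)^{m/2}\,\sigma_F(\mathrm dw).
\end{equation}
Its total variation satisfies $\|\sigma_F\|\le\ch(F)$, and
\begin{equation}\label{eq:local}
|\sigma_F|([v,v+\eta])\le\ch(F)\sqrt{\eta/v}\qquad(v,\eta>0).
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$ take the unit mass at $0$. Let $m\ge1$ and argue by induction. Set
\[
\Gamma_F(t):=(t/\pi)^{m/2}\int_Fe^{-t|x-z|^2}\dd x\ \in[0,1].
\]
The Laplace transform of $W_F$ is $\pi^{m/2}t^{-m/2-1}\Gamma_F(t)$, and that of $\alpha_mv^{m/2}$ is $\pi^{m/2}t^{-m/2-1}$. So \eqref{eq:rep} says that $\Gamma_F$ is the Laplace transform of $\sigma_F$.

Give each facet $F_i$ as centre the orthogonal projection of $z$ onto its affine hull. Let $h_i$ be the constant value of $\ip{x-z}{n_i}$ on $F_i$, where $n_i$ is the outer unit normal. The divergence theorem for the field $(x-z)e^{-t|x-z|^2}$ gives
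\begin{equation}\label{eq:reduce}
\Gamma_F'(t)=\frac1{2\sqrt{\pi t}}\sum_ih_ie^{-th_i^2}\,\Gamma_{F_i}(t).
\end{equation}
For almost every $v>0$ define
\[
\varrho(v):=-\frac1{2\pi v}\sum_ih_i\int_{\{w<v-h_i^2\}}(v-h_i^2-w)^{-1/2}\,\sigma_{F_i}(\mathrm dw).
\]
Since $\int_a^\infty v^{-1}(v-a)^{-1/2}\dd v=\pi/\sqrt a$ for $a>0$, we have
\[
\|\varrho\|_{L^1}\le\tfrac12\sum_i\|\sigma_{F_i}\|.
\]
The Laplace transform of $v^{-1/2}$ is $\sqrt{\pi/t}$. Hence, by \eqref{eq:reduce} and the induction hypothesis, the Laplace transform of $\varrho$ has derivative $\Gamma_F'$. It tends to $0$ at infinity, so it differs from $\Gamma_F$ by a constant in $[0,1]$. Let $\sigma_F$ be $\varrho(v)\dd v$ plus an atom of this size at $0$. Then \eqref{eq:rep} holds and $\|\sigma_F\|\le\ch(F)$.

For $v'\in[v,v+\eta]$, only facets with $h_i^2<v'$ contribute to $\varrho(v')$, and for them $|h_i|/v'\le v^{-1/2}$. The integral of $(v'-a)^{-1/2}\mathbf 1_{\{v'>a\}}$ over an interval of length $\eta$ is at most $2\sqrt\eta$. This proves \eqref{eq:local}.
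\end{proof}

\begin{lemma}\label{lem:smooth}
Let $v_*>0$, and let $\varphi\in C_c^\infty((-2,2))$ satisfy $\int s^j\varphi(s)\dd s=0$ for $0\le j\le d+1$. There is a constant $c=c(d,\varphi,v_*)$ such that, for every polyhedron $F$ of dimension $m\le d$,
\[
\Big|\int\varphi(s)\,W_F(v_0+\eta s)\dd s\Big|\le c\,\ch(F)\,\eta^{(m+1)/2}\qquad(v_0\ge v_*,\ 0<\eta<1).
\]
\end{lemma}

\begin{proof}
Put $H(y):=\int_{\{s\ge-y\}}\varphi(s)(y+s)^{m/2}\dd s$. By \eqref{eq:rep} the integral in question equals
\[
\alpha_m\eta^{m/2}\int H\Big(\frac{v_0-w}\eta\Big)\sigma_F(\mathrm dw).
\]
The function $H$ vanishes for $y\le-2$. Taylor's formula and the vanishing moments give $H(y)=O(y^{m/2-d-2})$ as $y\to\infty$. Hence $|H(y)|\le c(1+|y|)^{-2}$.

The range $w<v_*/2$ therefore contributes at most $c\eta^2\ch(F)$ to the last integral. Divide $[v_*/2,\infty)$ into intervals of length $\eta$. By \eqref{eq:local} each has $|\sigma_F|$-measure at most $c\sqrt\eta\,\ch(F)$. The suprema of $|H((v_0-w)/\eta)|$ over these intervals have a bounded sum, and the claim follows.
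\end{proof}

Given finitely many distinct functions $x\mapsto|x-y|^2+w_y$, the \emph{cell} of one of them is the polyhedron on which it is minimal. We discard cells with empty interior. When all weights $w_y$ vanish, these are the Voronoi cells.

\begin{lemma}\label{lem:count}
The cells $F$ of $M$ such functions satisfy $\sum_F\ch(F)\le c(d)M^k$.
\end{lemma}

\begin{proof}
We use McMullen's upper bound theorem \cite{McM} in the extended form proved by Billera and Ehrenborg \cite{BE}: among $n$-dimensional polytopes with $L$ vertices, the cyclic polytope has the largest number of complete flags of faces. That polytope is simplicial with $O(L^{\lfloor n/2\rfloor})$ facets. By polarity, every $n$-dimensional polytope with at most $L$ facets has at most $c(n)L^{\lfloor n/2\rfloor}$ complete flags.

The cells are the bijective projections of the facets of
\[
\{(x,t)\in\R^{d+1}\mid t\le|y|^2-2\ip xy+w_y\text{ for all }y\}.
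\]
Intersect this polyhedron with a simplex whose interior meets every face. The result is a $(d+1)$-dimensional polytope with at most $M+d+2$ facets. Each chain that we count gives an initial segment of a complete flag of this polytope, and a complete flag has $d+1$ initial segments. Finally, $\lfloor(d+1)/2\rfloor=k$.
\end{proof}

\paragraph{The test functional.}
Fix $\psi\in C_c^\infty((-2,2))$ such that
\[
\psi\ge0\text{ on }[0,2),\qquad\psi>0\text{ on }[\tfrac12,1],\qquad\int s^j\psi(s)\dd s=0\quad(0\le j\le d+1).
\]
Such a function is obtained by correcting the moments of a nonnegative bump with a function supported in $(-2,-1)$. The functions $\psi'$, $\psi''$ and $s\psi''(s)$ satisfy the same moment conditions. For $0<\eta<\min\{1,u_0/6\}$ put
\[
\psi_\eta(u):=\frac1\eta\psi\Big(\frac{u-u_0}\eta\Big),\qquad\theta_\eta(u):=(d+2)\psi_\eta(u)+2u\psi_\eta'(u),
\]
and define
\[
\Lambda_\eta(U):=\int\theta_\eta(u)U(u)\dd u .
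\]
If $U$ is absolutely continuous on the support of $\psi_\eta$, integration by parts gives
\begin{equation}\label{eq:parts}
\Lambda_\eta(U)=\int\psi(s)\,(\mathcal DU)(u_0+\eta s)\dd s,\qquad(\mathcal DU)(u):=d\cdot U(u)-2uU'(u).
\end{equation}
Since $\int\theta_\eta=0$, the function $\Theta_\eta(a):=\int_a^\infty\theta_\eta(u)\dd u$ is supported in $[u_0-2\eta,u_0+2\eta]$. In particular it vanishes for $a\le2u_0/3$. By Fubini's theorem,
\begin{equation}\label{eq:space}
\Lambda_\eta(U_X)=\int_{\R^d}\Theta_\eta(f_X(x))\dd x .
\end{equation}

\begin{lemma}\label{lem:main}
For every $u_0>0$,
\[
\liminf_{\eta\searrow0}\eta^{-(d-1)/2}\Lambda_\eta(U_K)\ge0 .
\]
The inequality is strict if $K$ has a neck with $|p-q|^2=4u_0$.
\end{lemma}

\begin{proof}
Throughout, $\delta$ is so small that $\Delta^2\delta^2\le\kappa$.

\textsc{Step 1}: \emph{Passing to a finite set.} We claim that
\begin{equation}\label{eq:step1}
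|\Lambda_\eta(U_K)-\Lambda_\eta(U_{Y_\delta})|\le c\,\delta^{2-k\beta}\eta^{(d-3)/2}.
\end{equation}
Write $Y:=Y_\delta$, $Y':=Y_{\delta/2}$ and $w:=\Delta^2\delta^2$. For $0\le\tau\le1$ put
\[
f_\tau:=\min\{f_Y+\tau w,\ f_{Y'}+(1-\tau)w\},\qquad I(\tau):=\int_{\R^d}\Theta_\eta(f_\tau(x))\dd x .
\]
Where $f_K\ge u_0/2$, \eqref{eq:far} gives $|f_Y-f_{Y'}|\le w$, so $f_0=f_Y$ and $f_1=f_{Y'}$. Elsewhere all four functions are less than $2u_0/3$, by \eqref{eq:near}. Hence \eqref{eq:space} gives $I(0)=\Lambda_\eta(U_Y)$ and $I(1)=\Lambda_\eta(U_{Y'})$.

The function $f_\tau$ is the minimum of at most $c\delta^{-\beta}$ functions $|x-y|^2+w_y(\tau)$, indexed by the disjoint union of $Y$ and $Y'$. Here $0\le w_y\le w$ and $|w_y'|=w$, and the functions are distinct for $\tau\ne1/2$. Let $F_y$ be their cells, with centre $y$. The function $I$ is Lipschitz, and for $\tau\ne1/2$
\[
I'(\tau)=-\sum_yw_y'\int_{F_y}\theta_\eta(|x-y|^2+w_y)\dd x=\sum_yw_y'\int\theta_\eta'(u)\,W_{F_y}(u-w_y)\dd u .
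\]
With $u=u_0+\eta s$ the last integral becomes
\[
\int\Big(\frac{2u_0}{\eta^2}\psi''(s)+\frac1\eta\big((d+4)\psi'(s)+2s\psi''(s)\big)\Big)W_{F_y}(u_0-w_y+\eta s)\dd s .
\]
As $u_0-w_y\ge u_0/2$, Lemma \ref{lem:smooth} with $m=d$ bounds its modulus by $c\,\ch(F_y)\eta^{(d-3)/2}$. Lemma \ref{lem:count} now yields
\[
|I(1)-I(0)|\le c\,\delta^{2-k\beta}\eta^{(d-3)/2}.
\]
Apply this with $2^{-j}\delta$ in place of $\delta$ and sum over $j\ge0$. The series converges because $k\beta<2$. For fixed $\eta$, Lemma \ref{lem:net}, \eqref{eq:space} and dominated convergence give $\Lambda_\eta(U_{Y_{2^{-j}\delta}})\to\Lambda_\eta(U_K)$. This proves \eqref{eq:step1}.

\textsc{Step 2}: \emph{Walls.} Consider the pairs $e=\{y,y'\}\subset Y=Y_\delta$ whose Voronoi cells share a facet $F_e$, called a \emph{wall}. Put $a_e:=|y-y'|/2$ and give $F_e$ the centre $(y+y')/2$. Then
\[
W_{F_e}(u-a_e^2)=\lambda^{d-1}(\{x\in F_e\mid f_Y(x)\le u\}).
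\]
Apply the divergence theorem to the field $x-y$ on the intersection of the cell of $y$ with the ball of radius $\sqrt u$ about $y$, and sum over $y$. The spherical parts of the boundaries contribute $2uU_Y'(u)$, and each wall occurs twice. Thus, for almost every $u>0$,
\begin{equation}\label{eq:walls}
(\mathcal DU_Y)(u)=2\sum_ea_e\,W_{F_e}(u-a_e^2).
\end{equation}
This is the special case, for dilations, of the formula of Csik\'os \cite{Csi}.

Call $e$ \emph{short} if $a_e^2\le u_0-\kappa$ and \emph{long} otherwise. By \eqref{eq:parts} and \eqref{eq:walls} we can split $\Lambda_\eta(U_Y)=\Lambda^{\mathrm{short}}+\Lambda^{\mathrm{long}}$. Lemma \ref{lem:smooth} with $m=d-1$ and $v_0=u_0-a_e^2\ge\kappa$, together with Lemma \ref{lem:count}, gives
\begin{equation}\label{eq:short}
|\Lambda^{\mathrm{short}}|\le c\,\eta^{d/2}\sum_e\ch(F_e)\le c\,\delta^{-k\beta}\eta^{d/2}.
\end{equation}

Let $e=\{y,y'\}$ be long and $x\in F_e$. Then $f_Y(x)\ge a_e^2>2u_0/3$. So Lemma \ref{lem:net} gives
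\[
|x-y|^2=|x-y'|^2=f_Y(x)\le f_K(x)+\kappa,
\]
and Lemma \ref{lem:gap} forces $f_Y(x)\ge u_0$. Hence $W_{F_e}(u-a_e^2)=0$ for $u<u_0$. As $\psi\ge0$ on $[0,2)$, each long wall makes a nonnegative contribution. In particular
\begin{equation}\label{eq:long}
\Lambda^{\mathrm{long}}\ge0 .
\end{equation}

\textsc{Step 3}: \emph{The neck.} Suppose that $p,q\in Y$ is the fixed neck. Let $o$ be its midpoint, $a:=\sqrt{u_0}$ and $\nu:=(q-p)/(2a)$. By Lemma \ref{lem:outer}(ii) there are relatively open neighbourhoods $K^p$ and $K^q$ of $p$ and $q$ in $K$ with
\[
\ip\nu{y-o}\le-a\quad(y\in K^p),\qquad\ip\nu{y-o}\ge a\quad(y\in K^q).
\]
The rest of $K$ is compact and misses the closed ball of radius $a$ about $o$. So there is $\rho\in(0,a)$, independent of $\delta$, such that for $|x-o|\le2\rho$ all nearest points of $Y$ to $x$ lie in $K^p\cup K^q$.

Let $\eta\le\rho^2$ and let $z\perp\nu$ with $|z|^2\le\eta$. Consider the segment $x_t:=o+z+t\nu$, $|t|\le\rho$. For $y'\in K^q$,
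\[
|x_{-\rho}-p|^2\le(a-\rho)^2+\rho^2<(a+\rho)^2\le|x_{-\rho}-y'|^2 .
\]
So the nearest points of $Y$ to $x_{-\rho}$ lie in $K^p$. Likewise those to $x_\rho$ lie in $K^q$. By continuity some $x_t$ has a nearest point in each of the two sets, and there
\[
f_Y(x_t)\le\min\{|x_t-p|^2,|x_t-q|^2\}\le u_0+|z|^2 .
\]
The points equidistant from three points of $Y$ lie in finitely many affine subspaces of dimension at most $d-2$. For almost every $z$ the segment misses these. Then $x_t$ has exactly two nearest points, so it lies on a wall $F_e$ with $a_e\ge a$.

Orthogonal projection onto $\nu^\perp$ does not increase $(d-1)$-dimensional measure. Therefore
\[
\sum_{e\text{ long}}a_e\,W_{F_e}(u-a_e^2)\ge a\,\alpha_{d-1}(u-u_0)^{(d-1)/2}\qquad(u_0<u\le u_0+\eta).
\]
Integrating against $\psi$, we find
\begin{equation}\label{eq:signal}
\Lambda^{\mathrm{long}}\ge2a\,\alpha_{d-1}\,\eta^{(d-1)/2}\int_{1/2}^1\psi(s)s^{(d-1)/2}\dd s .
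\end{equation}

\textsc{Step 4}: \emph{Choice of $\delta$.} Take $\delta:=\eta^{3/4}$. The right sides of \eqref{eq:step1} and \eqref{eq:short} both become
\[
c\,\eta^{(d-1)/2}\cdot\eta^{1/2-3k\beta/4},
\]
which is $o(\eta^{(d-1)/2})$ since $k\beta<2/3$. The two assertions now follow from \eqref{eq:long} and \eqref{eq:signal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Each set $X_j:=\mu_j^{-1}K$ is the attractor of a system as in Setting \ref{set}, and
\[
U(u):=\sum_jc_jV(\mu_j\sqrt u)=\sum_jc_j\mu_j^d\,U_{X_j}(u).
\]
By Lemma \ref{lem:neck}, $X_1$ has a neck with $u_0:=|p-q|^2/4<\e_0^2$. Apply Lemma \ref{lem:main} to every $X_j$, with this $u_0$ and the same $\psi$. By linearity,
\[
\liminf_{\eta\searrow0}\eta^{-(d-1)/2}\Lambda_\eta(U)>0 .
\]
If $U$ were of class $C^\ell$ near $u_0$, then $\mathcal DU$ would be of class $C^{\ell-1}$. Taylor's formula in \eqref{eq:parts} would give $\Lambda_\eta(U)=O(\eta^{\ell-1})$. This is a contradiction, because $\ell-1>(d-1)/2$.
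\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For $\e<b/2$ the $\e$-neighbourhoods of the sets $K_i$ are disjoint. Hence
\begin{equation}\label{eq:renewal}
V(\e)=\sum_ir_i^d\,V(\e/r_i)\qquad(0<\e<b/2).
\end{equation}
Write $r_i=r^{n_i}$ and $z(\e):=\e^{D-d}V(\e)$, and define
\[
p(\e):=\sum_ir_i^D\sum_{j=0}^{n_i-1}z(r^{-j}\e).
\]
By \eqref{eq:renewal} and $\sum_ir_i^D=1$,
\[
p(\e)-p(\e/r)=z(\e)-\sum_ir_i^Dz(\e/r_i)=0\qquad(0<\e<b/2).
\]
Thus $p(r\e)=p(\e)$ on $(0,b/2)$. The function $\e^{d-D}p(\e)$ has the form considered in Theorem \ref{thm:rough}, so $p$ is not smooth on $(0,b/2)$. If $z$ had a limit at $0$, then so would $p$, and periodicity would make $p$ constant on this interval. Hence $K$ is not Minkowski measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
For a function $A$ on $(0,1]$ write $\widehat A(s):=\int_0^1\e^{s-d-1}A(\e)\dd\e$. By \eqref{eq:renewal} the bounded function
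\[
R(\e):=V(\e)-\sum_ir_i^d\,\mathbf 1_{(0,r_i]}(\e)V(\e/r_i)
\]
vanishes near $0$. So $\widehat R$ is entire of exponential type. A change of variables gives
\[
\Big(1-\sum_ir_i^s\Big)\zeta(s)=\widehat R(s).
\]
Thus $\zeta$ is meromorphic on $\mathbb C$. Its poles have real part at most $D\le d$, and $D$ is the only possible real pole.

(1) Suppose that $\zeta$ has finitely many poles $s_j$. Choose a finite linear combination $A$ of functions $\e^{d-s_j}(\ln\e)^n$ such that $\widehat A$ is the sum of the principal parts of $\zeta$. Then $\zeta-\widehat A$ is entire and is a quotient of entire functions of exponential type. By Lindel\"of's theorem such a function is itself of exponential type.

On the line $\operatorname{Re}s=d+1$ it is the Fourier transform of the square integrable function $e^{-t}(V-A)(e^{-t})\mathbf 1_{\{t>0\}}$. By the Paley--Wiener theorem this function vanishes almost everywhere outside a compact set. (Both theorems can be found in \cite{Lev}.) Since $V$ is continuous, $V=A$ near $0$. This contradicts Theorem \ref{thm:rough}.

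(2) Let $p$ be as in the preceding proof and fix $\e_1\in(0,b/2)$. For $\operatorname{Re}s>d$, periodicity and the definition of $p$ give
\begin{align*}
\frac1{1-r^{s-D}}\int_{r\e_1}^{\e_1}\e^{s-D-1}p(\e)\dd\e&=\int_0^{\e_1}\e^{s-D-1}p(\e)\dd\e\\
&=\zeta(s)\sum_ir_i^D\sum_{j=0}^{n_i-1}r^{j(s-D)}+B(s),
\end{align*}
where $B$ is entire. At $s=D+2\pi\mathrm i n/\lvert\ln r\rvert$, the first integral is, up to a nonzero factor, a Fourier coefficient of the continuous periodic function that agrees with $p(e^{-t})$ for large $t$. Whenever this coefficient is nonzero, $\zeta$ has a pole at $s$. Infinitely many coefficients are nonzero, since $p$ is not smooth.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:small} and \ref{cor:hom}]
The equivalence in Setting \ref{set} is Theorem \ref{thm:lattice} together with Theorem \ref{thm:gat}. For $d\ge2$ we have $1/d\le2/(3k)$, so $D<1/d$ implies (T). For $d=1$ the set $K^\partial$ consists of two points. This proves Corollary \ref{cor:small}.

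For homotheties, (R) is trivial and $\conv K=P$. If $\nu$ is the outer normal of a facet $F$, then $g_i(\nu)=0$ exactly when $x_i\in F$. By \eqref{eq:depth}, $K\cap F$ is the attractor of the maps with fixed point in $F$. Its Minkowski dimension $s$ solves $\sum_{x_i\in F}r_i^s=1$, so the hypothesis of Corollary \ref{cor:hom} gives (T).
\end{proof}

\end{document}
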